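\documentclass[a4paper,12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\prf}[1]{\smallskip\noindent\textit{#1. --- }}
\newcommand{\cqfd}{\hfill$\square$\medskip}

\title{A short proof of the localization of Bergman kernels\\
on punctured Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Auvray, Ma and Marinescu proved that near a Poincar\'e cusp the Bergman
kernel of the $p$-th power of a positive line bundle agrees with that of the
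punctured disc up to $\mathcal{O}(p^{-\infty})$, in all weighted $C^k$-norms.
We deduce their theorem from an exact formula for the Taylor coefficients of
the difference of the two kernels. The formula is estimated by H\"ormander's
inequality and the inequality of arithmetic and geometric means. The resulting
error is exponentially small, and the same is true for the quotient of the two
Bergman kernel functions.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives an elementary proof of the main theorem of Auvray, Ma and
Marinescu \cite{AMM}, which describes the Bergman kernel of a punctured Riemann
surface uniformly up to the punctures.

The setting is that of \cite{AMM}. We remove a finite set $D$ from a compact
Riemann surface $\overline\Sigma$, and give
$\Sigma=\overline\Sigma\smallsetminus D$ a K\"ahler form $\omega_\Sigma$.
On the punctured unit disc $\D^*$ we put
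\begin{equation}\label{e:model}
t=t(z)=-\log|z|^2,\qquad
\omega_{\D^*}=\frac{i\,dz\wedge d\overline z}{|z|^2\,t^2}
=-i\partial\dbar\log t .
\end{equation}
A holomorphic line bundle $L\to\overline\Sigma$ is given, together with a
smooth Hermitian metric $h$ on $L|_\Sigma$ of curvature $R^L$, subject to two
conditions.
\begin{itemize}
\item[($\alpha$)] Every $a\in D$ has a punctured neighborhood $V_a$, a
coordinate $z$ centered at $a$ and a holomorphic frame $\mathfrak e$ of $L$
with $|\mathfrak e|_h^2=t(z)$ on $V_a$.
\item[($\beta$)] We have $iR^L\geq\varepsilon\omega_\Sigma$ on $\Sigma$ for
some $\varepsilon>0$, and $\omega_\Sigma=iR^L=\omega_{\D^*}$ on each $V_a$.
\end{itemize}
Let $\{S_\nu\}$ be an orthonormal basis of the space $H^0_{(2)}(\Sigma,L^p)$
of holomorphic sections of $L^p$ that are square integrable for $h^p$ and
$\omega_\Sigma$. The Bergman kernel and the Bergman kernel function are
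\begin{equation}\label{e:B}
B_p(x,y)=\sum_\nu S_\nu(x)\otimes S_\nu(y)^*,\qquad
B_p(x)=\sum_\nu|S_\nu(x)|^2_{h^p},
\end{equation}
where $^*$ is the metric dual. The same formulas define $B_p^{\D^*}$ for the
model, that is, for $(\D^*,\omega_{\D^*})$ and the trivial bundle with frame
$\mathfrak e$ and metric $|\mathfrak e|^2=t$. Pointwise $C^k$-norms are taken
with the Levi-Civita and Chern connections, see Section \ref{S:prelim}.

Throughout, we fix $a\in D$ and radii $0<r'<r<1$ such that
$\D^*_r=\{0<|z|<r\}$ is contained in $V_a$. We regard $\D_r^*$ as a subset of
both $\Sigma$ and $\D^*$.

\begin{thm}\label{t:exp}
Under conditions $(\alpha)$ and $(\beta)$ there is $c=c(r,r')>0$ with the
following property. For each $k\in\N$ there is $C_k$ such that, for $p\gg1$
and all $x,y\in\D^*_{r'}$,
\begin{equation}\label{e:exp}
\begin{split}
\big|B_p-B_p^{\D^*}\big|_{C^k(h^p)}(x,y)
&\leq C_k\,(1+t(x))^{-cp}\,(1+t(y))^{-cp},\\
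\big|B_p-B_p^{\D^*}\big|_{C^k}(x)&\leq C_k\,(1+t(x))^{-2cp}.
\end{split}
\end{equation}
\end{thm}

The decay in $p$ and the decay at the puncture are both contained in
\eqref{e:exp}, and we recover the theorem of Auvray, Ma and Marinescu.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{AMM}}]\label{t:AMM}
Under conditions $(\alpha)$ and $(\beta)$, for each $k\in\N$, $\ell>0$ and
$\delta\geq0$ there is $C$ such that, for all $p\geq1$ and $x,y\in\D^*_{r'}$,
\begin{equation}\label{e:AMM}
\begin{split}
\big|B_p-B_p^{\D^*}\big|_{C^k(h^p)}(x,y)
&\leq Cp^{-\ell}\,\big|\!\log|x|^2\big|^{-\delta}\,
\big|\!\log|y|^2\big|^{-\delta},\\
\big|B_p-B_p^{\D^*}\big|_{C^k}(x)
&\leq Cp^{-\ell}\,\big|\!\log|x|^2\big|^{-2\delta}.
\end{split}
\end{equation}
\end{thm}

\begin{rmk}\label{r:compact}\rm
In \cite{AMM} the radii are $r<e^{-1}$ and $r'=r/2$. The diagonal estimate is
worded there for all of $V_a$. This adds only a relatively compact region, on
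which the weight plays no role and the estimate is classical. Indeed, on
compact sets $B_p(x)\sim\sum_{j\geq0}\boldsymbol b_j(x)p^{1-j}$ in every
$C^k$-norm, with coefficients determined by the jets of the metrics at $x$, and
likewise for the model \cite[Theorems 4.1.1 and 6.1.1]{MM}. The proofs of
Theorems \ref{t:exp} and \ref{t:AMM} do not use this expansion.
\end{rmk}

Two consequences take only a few more lines. The first is the principal
application given in \cite{AMM}. The second improves the remainder
$\mathcal O(p^{-\infty})$ of \cite[Theorem 1.2]{AMM2} on $\D^*_{r'}$.

\begin{crl}\label{c:sup}
We have $\sup_\Sigma B_p=(p/2\pi)^{3/2}+\mathcal O(p)$ as $p\to\infty$.
\end{crl}

\begin{crl}\label{c:quot}
There is $c'>0$ such that
$\sup_{\D^*_{r'}}\big|B_p/B_p^{\D^*}-1\big|=\mathcal O(e^{-c'p})$ as
$p\to\infty$.
\end{crl}

The original proof of Theorem \ref{t:AMM} starts from the spectral gap of the
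Kodaira Laplacian. It then needs elliptic estimates on the cusp that are
uniform in $p$, weighted Sobolev embeddings, finite propagation speed, and a
final argument that reverses the sign of the weights. A second proof is due to
Zhou \cite[Theorem 1.3]{Zhou}. It rests on the peak sections of Tian
\cite{Tian} and an estimate of Agmon type. It also covers higher dimensional
and asymptotically hyperbolic cusps, which we do not consider.

Closest to our argument are the works that cut off the monomials $z^j$ and
correct them into global sections. This technique was developed by J.~Sun and
S.~Sun \cite{SS}. With it, J.~Sun \cite[Theorems 1.6 and 1.7]{Sun} compared the
kernel functions and their first derivatives on the shrinking discs
$|z|\leq\exp(-(p-2)^{3/8})$, where his relative error is smaller than
exponential. Truncated monomials also appear in \cite[\S2.1]{AMM2}, along with
formula \eqref{e:coeff} below, but that paper takes Theorem \ref{t:AMM} as an
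input. Both \cite{Sun} and \cite{AMM2} apply the Gram--Schmidt process up to a
degree depending on $p$, and treat the higher degrees separately. We also owe
to Berman, Berndtsson and Sj\"ostrand \cite{BBS} the principle of passing from
a local reproducing formula to the global kernel by H\"ormander's estimate.
For compact surfaces of constant curvature, exponentially small remainders were
obtained by Berman \cite{Ber}.

Our contribution is the observation that the truncated monomials need not be
almost orthonormal. In every degree, the Taylor coefficients of the Bergman
kernel are, up to normalization, the inner products of their projections. When
the two kernels are subtracted, the inner products of the truncated monomials
themselves cancel exactly. What is left is controlled by $\dbar$ of the
cut-off, which is supported in a fixed annulus. A single inequality,
\eqref{e:one}, then handles all degrees and all points of $\D^*_{r'}$ at once.
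Beyond basic function theory we use only H\"ormander's estimate, which
corresponds to the spectral gap at the start of the original proof.

Section \ref{S:prelim} recalls that estimate. Section \ref{S:disc} contains
two computations on monomials, and Section \ref{S:loc} the exact formula. The
theorems and corollaries are deduced in Section \ref{S:proofs}.

\section{Preliminaries}\label{S:prelim}

We fix the notation for norms and state the $L^2$ estimate. Let $M$ be either
$\Sigma$ or $\D^*$. In both cases we write $\omega$, $L$, $h$ for the geometric
data and $B_p^M$ for the Bergman kernel. The $L^2$ product
$\langle\cdot,\cdot\rangle$ is linear in its first argument, $\|\cdot\|$ is its
norm, and $P^M$ is the orthogonal projection onto $H^0_{(2)}(M,L^p)$.

Pointwise norms are written $|\cdot|$. On forms they are normalized by
$|\theta|=1$ when $\theta$ is of type $(1,0)$ and
$\omega=i\theta\wedge\overline\theta$. For a function or a section $\sigma$ we
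set $|\sigma|_{C^k}=\sum_{q=0}^k|\nabla^q\sigma|$, where $\nabla$ is induced by
the Levi-Civita and Chern connections. For kernels, $|\cdot|_{C^k(h^p)}$ is
defined in the same way on $M\times M$. The connections are unitary, so the
Leibniz rule gives, with $C_k$ depending only on $k$,
\begin{equation}\label{e:leibniz}
\begin{split}
\big|\sigma(x)\otimes\sigma'(y)^*\big|_{C^k(h^p)}
&\leq C_k\,|\sigma|_{C^k}(x)\,|\sigma'|_{C^k}(y),\\
\big|h^p(\sigma,\sigma')\big|_{C^k}(x)
&\leq C_k\,|\sigma|_{C^k}(x)\,|\sigma'|_{C^k}(x).
\end{split}
\end{equation}

\begin{thm}[{\cite{Hor}, \cite[Th\'eor\`eme 4.1]{Dem}}]\label{t:hor}
Let $E$ be a Hermitian holomorphic line bundle on a Riemann surface with a
complete K\"ahler form $\omega$, and suppose that
$iR^E+\ric_\omega\geq\omega$. Then for every square integrable $E$-valued
$(0,1)$-form $f$ there is a section $u$ with $\dbar u=f$ and
$\|u\|\leq\|f\|$.
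\end{thm}

Both $\Sigma$ and $\D^*$ are complete. We have $\ric_\omega=-2\omega$ on $\D^*$
and outside a compact subset of $\Sigma$, so the Ricci curvature is bounded
below. By $(\beta)$ and \eqref{e:model}, there is thus $p_0$ such that Theorem
\ref{t:hor} applies to $L^p$ on both surfaces for $p\geq p_0$. Let $\sigma$ be
a smooth section with $\sigma$ and $\dbar\sigma$ square integrable, and take
$f=\dbar\sigma$. Then $\sigma-u\in H^0_{(2)}(M,L^p)$, and therefore
\begin{equation}\label{e:hor}
\|\sigma-P^M\sigma\|\leq\|u\|\leq\|\dbar\sigma\|\qquad(p\geq p_0).
\end{equation}

\section{Monomials on the punctured unit disc}\label{S:disc}

This section concerns the model alone. For $j\in\Z$ let
$s_j=z^j\mathfrak e^p$. By \eqref{e:model},
\begin{equation}\label{e:radial}
|s_j|^2=t^pe^{-jt},\qquad
\int_{\D^*}\varphi(t)\,\omega=2\pi\int_0^\infty\varphi(t)\,\frac{dt}{t^2}
\quad\text{for }\varphi\geq0 .
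\end{equation}

\begin{lem}\label{l:der}
For each $k\in\N$ there is $C_k$ such that
$|s_j|_{C^k}\leq C_k(p+jt)^k|s_j|$ on $\D^*$ for all $p,j\geq1$.
\end{lem}

\prf{Proof}
The form $\theta=\partial\log t=-dz/(tz)$ has length $1$. A holomorphic frame
$\sigma$ of a Hermitian line bundle satisfies
$\nabla\sigma=\partial\log|\sigma|^2\otimes\sigma$. We apply this to $s_j$ and
to $t\theta=-dz/z$. Since $dt=t(\theta+\overline\theta)$, we find
\[
\nabla s_j=(p-jt)\,\theta\otimes s_j,\qquad
\nabla\theta=(\theta-\overline\theta)\otimes\theta,\qquad
d(jt)=jt\,(\theta+\overline\theta).
\]
By induction, $\nabla^ks_j$ is a sum of terms
$Q(p,jt)\,\theta_1\otimes\dots\otimes\theta_k\otimes s_j$, one for each word
$\theta_1\dots\theta_k$ in $\theta$ and $\overline\theta$, where $Q$ is a
polynomial of degree at most $k$ that depends only on the word.
\cqfd

We now choose a cut-off. Let $t_0=-\log r^2$ and $t_1=-\log r'^2$, so that
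$0<t_0<t_1$. Since $\sqrt{t_0t_1}<(t_0+t_1)/2$, we can fix
$\eta\in(0,t_1-t_0)$ so small that
\begin{equation}\label{e:m}
b=t_0+\eta\qquad\text{and}\qquad m(t)=\frac{t_0+t}{2}-2\eta
\end{equation}
satisfy $\sqrt{bt_1}<m(t_1)$. The function $m(t)-\sqrt{bt}$ increases for
$t\geq b$, hence $b<\sqrt{bt}<m(t)<t$ for all $t\geq t_1$. The quotient of
$\log\big(m(t)/\sqrt{bt}\,\big)$ by $\log(1+t)$ is then continuous and positive
on $[t_1,\infty)$, and tends to $1/2$ at infinity. So there is $c>0$ such that
\begin{equation}\label{e:amgm}
\frac{\sqrt{bt}}{m(t)}\leq(1+t)^{-2c}\qquad\text{for } t\geq t_1 .
\end{equation}
Fix a smooth function $\chi$ of $t$ with values in $[0,1]$, equal to $0$ for
$t\leq t_0+\eta/2$ and to $1$ for $t\geq b$. For $j\geq1$ set
\begin{equation}\label{e:gamma}
N_j=\int_{\D_r^*}\chi\,|s_j|^2\,\omega,\qquad
\gamma_j=\frac{\|s_j\,\dbar\chi\|}{N_j}\,\cdot
\end{equation}
The numbers $N_j$ and $\gamma_j$ depend on $p$, whereas $\eta$, $c$ and $\chi$
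do not.

\begin{lem}\label{l:sum}
For each $k\in\N$ and $p\gg1$ we have
\[
\sum_{j\geq1}\gamma_j\,|s_j|_{C^k}\leq(1+t)^{-cp}\qquad\text{on }\D^*_{r'}.
\]
\end{lem}

\prf{Proof}
Let $p\geq2$ and $x\in\D^*_{r'}$, and write $t=t(x)>t_1$ and $m=m(t)$. The
constants $C$ below do not depend on $p$, $j$ or $x$. The form $\dbar\chi$ is
supported between the levels $t_0$ and $b$, and $\chi=1$ on $[m,m+\eta]$
because $m>b$. Hence \eqref{e:radial} gives
\[
\|s_j\,\dbar\chi\|\leq C\,b^{p/2}e^{-jt_0/2},\qquad
N_j\geq2\pi\int_m^{m+\eta}v^{p-2}e^{-jv}\,dv
\geq2\pi\eta\,m^{p-2}e^{-j(m+\eta)} .
\]
Now $|s_j(x)|=t^{p/2}e^{-jt/2}$, and $(t_0+t)/2-(m+\eta)=\eta$ by
\eqref{e:m}. Therefore
\begin{equation}\label{e:one}
\gamma_j\,|s_j(x)|\leq C\,m^2\Big(\frac{\sqrt{bt}}{m}\Big)^{p}e^{-j\eta}.
\end{equation}
We combine this with \eqref{e:amgm}, Lemma \ref{l:der} and the inequalities
$m<t$ and $p+jt\leq pj(1+t)$:
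\[
\sum_{j\geq1}\gamma_j\,|s_j|_{C^k}(x)
\leq C\,p^k(1+t)^{k+2-2cp}\sum_{j\geq1}j^ke^{-j\eta}.
\]
The last series converges. Once $cp\geq k+2$, the factor
$p^k(1+t)^{k+2-cp}$ is at most $p^k(1+t_1)^{k+2-cp}$, which tends to $0$ as
$p\to\infty$. The lemma follows.
\cqfd

\section{Localization}\label{S:loc}

We now compute the difference of the two kernels. For $j\geq1$ the section
$\chi s_j$, extended by zero, is smooth and square integrable on $M=\Sigma$ as
well as on $M=\D^*$. Put
\[
u_j^M=\chi s_j-P^M(\chi s_j).
\]

\begin{prop}\label{p:loc}
For every $p\geq1$ we have on $\D^*_r\times\D^*_r$
\begin{equation}\label{e:loc}
\big(B_p-B_p^{\D^*}\big)(x,y)=\sum_{j,n\geq1}A_{jn}\,s_j(x)\otimes s_n(y)^*,
\qquad
A_{jn}=\frac{\langle u_n^{\D^*},u_j^{\D^*}\rangle
-\langle u_n^{\Sigma},u_j^{\Sigma}\rangle}{N_jN_n}\,\cdot
\end{equation}
The power series $\sum A_{jn}x^j\overline y^n$ converges on $\D_r\times\D_r$,
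so \eqref{e:loc} may be differentiated term by term. If $p\geq p_0$, then
$|A_{jn}|\leq2\gamma_j\gamma_n$ for all $j,n\geq1$.
\end{prop}

\prf{Proof}
Expand $S\in H^0_{(2)}(M,L^p)$ on $\D_r^*$ as a Laurent series
$S=\sum_{j\in\Z}a_j(S)s_j$. Parseval's identity on circles gives
\[
2\pi\sum_{j\in\Z}|a_j(S)|^2\int_{t_0}^\infty t^{p-2}e^{-jt}\,dt
\leq\|S\|^2<\infty,
\]
so $a_j(S)=0$ for $j\leq0$. As $\chi$ is radial, integrating first over circles
also gives
\begin{equation}\label{e:coeff}
\langle S,\chi s_j\rangle=N_j\,a_j(S)\qquad(j\geq1).
\end{equation}

Let $\{S_\nu\}$ be an orthonormal basis of $H^0_{(2)}(M,L^p)$, and write
$S_\nu=f_\nu\mathfrak e^p$ with $f_\nu$ holomorphic on $\D_r$ and $f_\nu(0)=0$.
In the frame $\mathfrak e^p(x)\otimes\mathfrak e^p(y)^*$, the kernel $B_p^M$ is
the function $\sum_\nu f_\nu(x)\overline{f_\nu(y)}$. As for any Bergman kernel,
this sum converges locally uniformly on $\D_r^*\times\D_r^*$, and by the
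maximum principle it does so on $\D_r\times\D_r$. It is therefore holomorphic
in $(x,\overline y)$ on the bidisc, and its Taylor coefficients can be computed
term by term. By \eqref{e:coeff}, the coefficient of $x^j\overline y^n$ is
\[
\sum_\nu\frac{\langle S_\nu,\chi s_j\rangle\langle\chi s_n,S_\nu\rangle}
{N_jN_n}
=\frac{\langle P^M(\chi s_n),P^M(\chi s_j)\rangle}{N_jN_n}
=\frac{\langle\chi s_n,\chi s_j\rangle-\langle u_n^M,u_j^M\rangle}
{N_jN_n}\,\cdot
\]
The term $\langle\chi s_n,\chi s_j\rangle$ is an integral over $\D_r^*$, so it
is the same for $M=\Sigma$ and $M=\D^*$. Subtracting gives \eqref{e:loc}.
Finally, for $p\geq p_0$ we have
$\|u_j^M\|\leq\|s_j\,\dbar\chi\|=N_j\gamma_j$ by \eqref{e:hor}, and the bound
on $A_{jn}$ follows from the Cauchy--Schwarz inequality.
\cqfd

\section{Proofs of the main results}\label{S:proofs}

We first put Sections \ref{S:disc} and \ref{S:loc} together, and then turn to
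the corollaries.

\prf{Proof of Theorem \ref{t:exp}}
By Proposition \ref{p:loc} and \eqref{e:leibniz}, for $p\geq p_0$,
\begin{equation}\label{e:prod}
\big|B_p-B_p^{\D^*}\big|_{C^k(h^p)}(x,y)\leq2C_k
\Big(\sum_{j\geq1}\gamma_j|s_j|_{C^k}(x)\Big)
\Big(\sum_{n\geq1}\gamma_n|s_n|_{C^k}(y)\Big).
\end{equation}
The difference of the kernel functions is $\sum A_{jn}h^p(s_j,s_n)$, so its
$C^k$-norm obeys the same bound with $y=x$. Lemma \ref{l:sum} now gives
\eqref{e:exp}.
\cqfd

\prf{Proof of Theorem \ref{t:AMM}}
If $cp\geq2\delta$ and $t\geq t_1$, then
$(1+t)^{-cp}\leq(1+t_1)^{-cp/2}\,t^{-\delta}$. Hence \eqref{e:exp} implies
\eqref{e:AMM} for all but finitely many $p$. For each remaining $p$, pick
$R\in(r',r)$. Cauchy's inequalities give $|A_{jn}|\leq C_pR^{-j-n}$, so
\eqref{e:prod} and its diagonal version hold with a constant multiple of
$R^{-j}$ in place of $\gamma_j$. By Lemma \ref{l:der}, we have on $\D^*_{r'}$
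\[
\sum_{j\geq1}R^{-j}|s_j|_{C^k}
=\mathcal O\big(t^{k+p/2}e^{-t/2}\big)=\mathcal O(t^{-\delta}).
\]
It suffices to enlarge $C$.
\cqfd

The corollaries require the explicit form of the model kernel, see
\cite[\S3.1]{AMM}. For $p\geq2$ the $s_j$ with $j\geq1$ form an orthogonal
basis of $H^0_{(2)}(\D^*,L^p)$, and $\|s_j\|^2=2\pi(p-2)!\,j^{1-p}$ by
\eqref{e:radial}. Thus
\begin{equation}\label{e:g}
B_p^{\D^*}=\sum_{j\geq1}t\,g(jt),\qquad
g(v)=\frac{v^{p-1}e^{-v}}{2\pi(p-2)!}\,\cdot
\end{equation}
By Euler's integral and Stirling's formula,
\begin{equation}\label{e:stirling}
\int_0^\infty g(v)\,dv=\frac{p-1}{2\pi},\qquad
\max_{v>0}v\,g(v)=p\,g(p)=\Big(\frac p{2\pi}\Big)^{3/2}+\mathcal O(p^{1/2}).
\end{equation}

\prf{Proof of Corollary \ref{c:sup}}
Fix $t>0$ and let $j_*\geq1$ maximize $g(jt)$. Since $g$ first increases and
then decreases, we have $g\geq g(jt)$ on $[jt,(j+1)t]$ if $j<j_*$, and on
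$[(j-1)t,jt]$ if $j>j_*$. These intervals do not overlap, so
\[
B_p^{\D^*}\leq\int_0^\infty g(v)\,dv+t\,g(j_*t)\leq\frac{p-1}{2\pi}+p\,g(p).
\]
On the circle $t=p$, which lies in $\D^*_{r'}$ for $p\gg1$, the first term of
\eqref{e:g} equals $p\,g(p)$. By Theorem \ref{t:exp}, therefore,
$\sup_{\D^*_{r'}}B_p=p\,g(p)+\mathcal O(p)$. This holds at each puncture. On the
rest of $\Sigma$, which is compact, $B_p=\mathcal O(p)$ by the expansion
recalled in Remark \ref{r:compact}. We conclude by \eqref{e:stirling}.
\cqfd

\prf{Proof of Corollary \ref{c:quot}}
The sum $F=\sum_j\gamma_j|s_j|$ is a function of $t$. Take $p$ so large that
$p>t_1$, that $g(p)\geq1$, and that Proposition \ref{p:loc} and Lemma
\ref{l:sum} give
\[
\big|B_p-B_p^{\D^*}\big|\leq2F(t)^2\leq2(1+t)^{-2cp}\qquad\text{on }\D^*_{r'}.
\]

Suppose first that $t_1<t\leq p$. For $j=\lceil p/t\rceil$ we have
$p\leq jt\leq p+t$, so $g(jt)\geq g(p)e^{-t}$, and
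$B_p^{\D^*}\geq t_1e^{-t}$ by \eqref{e:g}. Hence
\[
\big|B_p/B_p^{\D^*}-1\big|\leq2t_1^{-1}e^t(1+t)^{-2cp}.
\]
The logarithm of the right-hand side is convex in $t$, so its maximum on
$[t_1,p]$ is attained at an endpoint. At both endpoints the right-hand side is
$\mathcal O\big((1+t_1)^{-2cp}\big)$.

Suppose now that $t\geq p$. We have $B_p^{\D^*}\geq t\,g(t)$, which is a
constant multiple of $|s_1|^2$. Since $|s_j|/|s_1|=e^{-(j-1)t/2}$, the function
$F(t)^2/(t\,g(t))$ is non-increasing. Hence
\[
\big|B_p/B_p^{\D^*}-1\big|\leq\frac{2F(p)^2}{p\,g(p)}\leq2(1+p)^{-2cp}.
\]
The corollary follows with $c'=2c\log(1+t_1)$.
\cqfd

\begin{thebibliography}{99}

\bibitem{AMM} H.~Auvray, X.~Ma and G.~Marinescu,
\emph{Bergman kernels on punctured Riemann surfaces},
Math. Ann. \textbf{379} (2021), 951--1002; arXiv:1604.06337.

\bibitem{AMM2} H.~Auvray, X.~Ma and G.~Marinescu,
\emph{Quotient of Bergman kernels on punctured Riemann surfaces},
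Math. Z. \textbf{301} (2022), 2339--2367; arXiv:2004.03858.

\bibitem{Ber} R.~Berman,
\emph{Sharp asymptotics for Toeplitz determinants and convergence towards the
Gaussian free field on Riemann surfaces}, arXiv:1106.4902.

\bibitem{BBS} R.~Berman, B.~Berndtsson and J.~Sj\"ostrand,
\emph{A direct approach to Bergman kernel asymptotics for positive line
bundles}, Ark. Mat. \textbf{46} (2008), 197--217.

\bibitem{Dem} J.-P.~Demailly,
\emph{Estimations $L^2$ pour l'op\'erateur $\dbar$ d'un fibr\'e vectoriel
holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne
compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 457--511.

\bibitem{Hor} L.~H\"ormander,
\emph{$L^2$ estimates and existence theorems for the $\dbar$ operator},
Acta Math. \textbf{113} (1965), 89--152.

\bibitem{MM} X.~Ma and G.~Marinescu,
\emph{Holomorphic Morse inequalities and Bergman kernels},
Progress in Mathematics 254, Birkh\"auser, Basel, 2007.

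\bibitem{Sun} J.~Sun,
\emph{Estimations of the Bergman kernel of the punctured disk},
arXiv:1706.01018.

\bibitem{SS} J.~Sun and S.~Sun,
\emph{Projective embedding of log Riemann surfaces and K-stability},
arXiv:1605.01089.

\bibitem{Tian} G.~Tian,
\emph{On a set of polarized K\"ahler metrics on algebraic manifolds},
J. Differential Geom. \textbf{32} (1990), 99--130.

\bibitem{Zhou} S.~Zhou,
\emph{Peak sections and Bergman kernels on K\"ahler manifolds with complex
hyperbolic cusps}, arXiv:2211.04091.

\end{thebibliography}

\end{document}
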